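\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LOCAL}{$\mathsf{LOCAL}$\xspace}
\newcommand{\CONGEST}{$\mathsf{CONGEST}$\xspace}
\newcommand{\rct}{\textsc{RandomColorTrial}\xspace}
\newcommand{\leadertrial}{\textsc{LeaderTrial}\xspace}
\newcommand{\colorlarge}{\textsc{ColorLargePalettes}\xspace}
\newcommand{\colorsmall}{\textsc{ColorSmallDegreeNodes}\xspace}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}

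\title{\bfseries Randomized Distributed Coloring in CONGEST\\ without Almost-Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halld\'orsson, Kuhn, Maus, and Tonoyan proved that the $(\Delta+1)$-list coloring
problem on $n$-node graphs can be solved in $O(\log^5\log n)$ rounds of the
\CONGEST model, with high probability. We give a short proof of this theorem.
Earlier proofs decompose the graph into sparse nodes and almost-cliques and
treat the parts separately. We use no such decomposition, in the algorithm or in
the analysis. After one random color trial, every node asks for a color from the
neighbor of least slack in a random sample. By the triangle inequality and
elementary tail bounds, this leaves every node with degree at most
$\poly\log n$ times its slack, and standard color trials then finish the job.
Apart from Chernoff bounds, the only result that we quote is a deterministic
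network decomposition, which the original proof also quotes.
\end{abstract}

\section{Introduction}

An instance of \emph{$(\Delta+1)$-list coloring} consists of an $n$-node graph
$G=(V,E)$ of maximum degree $\Delta$ and a list of $\Delta+1$ colors for each
node. Every node must choose a color from its list so that adjacent nodes
choose differently. In the distributed setting, $G$ is also the communication
network, and the cost of an algorithm is its number of synchronous rounds.
Messages are unbounded in the \LOCAL model, while in the \CONGEST model an
edge carries $O(\log n)$ bits per round.

\paragraph{Randomized Coloring, State of the Art.}
Trying random colors solves the problem in $O(\log n)$ rounds \cite{Lub86,Joh99}.
Harris, Schneider, and Su \cite{HSS18} broke the logarithmic barrier in \LOCAL,
and the algorithm of Chang, Li, and Pettie \cite{CLP20} led to a
$\poly\log\log n$ bound there. Halld\'orsson, Kuhn, Maus, and Tonoyan
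\cite{HKMT21} obtained $O(\log^5\log n)$ rounds in \CONGEST. Halld\'orsson,
Nolin, and Tonoyan \cite{HNT21} then gave the simplest proof of that bound
known to us. Their algorithm is also faster: it takes $O(\log^3\log n)$ rounds,
and $O(\log^* n)$ rounds when $\Delta\ge\log^{2+\Omega(1)}n$.

All these sublogarithmic algorithms, as well as their successors
\cite{HKNT22,HNT22,FGHKN23,HJ26}, rest on an \emph{almost-clique
decomposition}, a partition of the graph into locally sparse nodes and
clusters that are close to cliques. Much of their length goes into computing
this partition and handling the kinds of nodes that it creates.

\begin{center}
\begin{minipage}{0.9\textwidth}
\it Can one color in $\poly\log\log n$ rounds without ever distinguishing
sparse nodes from dense ones?
\end{minipage}
\end{center}

\paragraph{Our Main Contribution.}
We show that one can, and obtain a short proof of the main theorem of
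\cite{HKMT21}.

\begin{theorem}[simplified]\label{thm:main}
With high probability, $(\Delta+1)$-list coloring can be solved in
$O(\log^5\log n)$ rounds of \CONGEST.
\end{theorem}

The formal version in Section~\ref{sec:main} also implies the refined runtime
stated in \cite{HKMT21}. We do not aim for the faster runtimes of \cite{HNT21}.

\paragraph{Comparison with Earlier Proofs.}
The proof in \cite{HKMT21} computes the decomposition, analyzes slack by
Talagrand's inequality, splits each almost-clique into $O(\log\log\Delta)$
layers, and routes palettes to a leader through an overlay network. The proof
in \cite{HNT21} imports the first two of these ingredients. It then bounds
external degrees and antidegrees, elects a leader in each almost-clique, colors
sparse nodes and outliers, builds put-aside sets, runs a synchronized trial
followed by iterated multi-color trials, and finally colors the put-aside sets
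at the leaders. Our proof has no decomposition, layers, routing, outliers, or
put-aside sets, and it does not use Talagrand's inequality. All coordination
between high-degree nodes happens in the four lines of
Algorithm~\ref{alg:leader}, whose analysis takes about a page.

\paragraph{Origins of the Ideas.}
The closest work is \cite{HNT21}. We take from it the trial in which a leader
hands out distinct colors of its own palette, and the insight that small slack
identifies a typical node of an almost-clique. That a random trial creates
slack goes back to Molloy and Reed \cite{MR02}; distributed and list versions
appear in \cite{EPS15,HKMT21,HNT21}. Sampling node--color pairs independently
is familiar from \cite{MR02,ACK19}, and \cite{ACK19} samples nodes at rate
$\Theta(\log n/\Delta)$ in order to find almost-cliques. Step~3 adapts the
multi-color trial of \cite{SW10} and the representative sets of \cite{HN21}.
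Section~\ref{sec:small} follows the plan of \cite{BEPS16,Gha19,HKMT21}. To our
knowledge, the new parts are the rule for choosing leaders without a
decomposition, its analysis in Section~\ref{sec:leader}, and the elementary
proof of Lemma~\ref{lem:slack}.

\section{Technical Overview}

The \emph{slack} $s(v)$ of a node is the number of its available colors minus
the number $d(v)$ of its uncolored neighbors. Slack never decreases, while a
random color trial shrinks large degrees by a constant factor. A loss of
$\poly\log n$ in the ratio $d(v)/s(v)$ therefore costs only $O(\log\log n)$
rounds. In this overview, $\lesssim$ hides such factors. Our goal is to reach
$d(v)\lesssim s(v)$ at every node.

\paragraph{Slack as an Average Distance.}
Let the distance $\delta(u,v)$ count the neighbors and the list colors in which
$u$ and $v$ differ. After one random trial, the average distance from any node
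$v$ to its neighbors is $\lesssim s(v)$. To prove this, we generate the trial
in two stages. The first is independent across colors and the second across
nodes, so Chernoff bounds apply to both.

\paragraph{Choosing Leaders.}
A node $v$ of small slack thus resembles most of its neighbors. We would like
all but $\lesssim s(v)$ of them to receive distinct colors from one leader that
also resembles $v$. The \textbf{main obstacle} is to make them agree on this
leader, which is what almost-cliques provide in earlier work. We instead sum
the triangle inequality over the common neighbors of two nodes $x$ and $v$:
\[
|N(x)\cap N(v)|\cdot\delta(x,v)\ \lesssim\ \Delta\,\bigl(s(x)+s(v)\bigr).
\]
So a node $x$ with $s(x)\lesssim s(v)$ is adjacent to nearly all of $N(v)$ or
to nearly none of it. Now sample leaders at rate $\Theta(\log n/\Delta)$, and
let every node follow its adjacent leader of least slack. The best leader of
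the first kind attracts almost all of $N(v)$. It can be beaten only by leaders
of the second kind. Each of those diverts few neighbors of $v$, and since the
sample is sparse, they divert few in total.

\paragraph{Finishing the Coloring.}
Once $d(v)\lesssim s(v)$, another $O(\log\log n)$ random trials leave the nodes
with large palettes so few competitors that each can try $\Theta(\log n)$
colors at once. All of them succeed. The remaining graph has degree
$O(\log^2 n)$ and is colored by shattering.

\section{Top Level Algorithm and Paper Outline}\label{sec:main}

Throughout, $\ell=\lceil C\log n\rceil$ for a sufficiently large constant $C$.

\begin{algorithm}[H]
\caption{Main Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\IF{$\Delta\ge 4\ell^2$}
\STATE Step 1: one \rct in $V$ (Secs.~\ref{sec:rct} and~\ref{sec:slack})
\STATE Step 2: one \leadertrial (Sec.~\ref{sec:leader})
\STATE Step 3: \colorlarge (Sec.~\ref{sec:large})
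\ENDIF
\STATE \colorsmall on the uncolored nodes (Sec.~\ref{sec:small})
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{Suppose that each node $v$ of an $n$-node graph of maximum degree
$\Delta$ has a list $L(v)\subseteq[U]$ of $\Delta+1$ colors, where $U=\poly n$.
For every constant $\kappa$, Algorithm~\ref{alg:main} with a suitable $C$ finds
a proper coloring from these lists in $O(\log^5\log n)$ rounds of \CONGEST,
with probability at least $1-n^{-\kappa}$. More precisely, it takes
$T+O(\log\log n)$ rounds, where $T$ is the complexity of $(\deg+1)$-list
coloring with $n$ nodes, maximum degree $O(\log^2 n)$, and $\poly n$ colors.}

\begin{proof}
Steps 1 and 2 take $O(1)$ rounds. By Lemma~\ref{lem:large}, Step 3 takes
$O(\log\log n)$ rounds, and with high probability the uncolored nodes then
induce a graph of maximum degree below $4\ell^2$. Each of them has more
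available colors than uncolored neighbors (Observation~\ref{obs:basic}), so one
instance of $(\deg+1)$-list coloring remains. Theorem~\ref{thm:small} gives
$T=O(\log^5\log n)$.
\end{proof}

This implies the refined bound $O(T+\log\log n+\log^2\log\Delta)$ of
\cite{HKMT21}, in which $T$ refers to maximum degree $O(\log^4 n)$.

\section{Definitions and Notation}

As usual, nodes have unique $O(\log n)$-bit IDs and private random bits, they
know $n$, $\Delta$, and $U$, and local computation is free. We assume that $n$
is large. A statement holds \emph{with high probability} (w.h.p.) if it fails
with probability $n^{O(1)}e^{-\Omega(\ell)}$, with absolute implied constants.
Union bounds over nodes, edges, and rounds are left implicit.

We write $N(v)$ for the set of \emph{all} neighbors of $v$ in $G$ and $L(v)$ for
its \emph{initial} list. These sets never change. The following notions are
defined for every node, whether or not it is colored.

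\begin{definition}[palette, slack, distance]
Given a partial coloring, the \emph{palette} $\Psi(v)$ consists of the colors
of $L(v)$ that no neighbor of $v$ has adopted, $d(v)$ is the number of
uncolored neighbors of $v$, and the \emph{slack} of $v$ is
$s(v)=|\Psi(v)|-d(v)$. For any two nodes $x,y$, let
\[
\delta(x,y)=|N(x)\mathbin{\triangle}N(y)|+|L(x)\mathbin{\triangle}L(y)|,
\]
where $\triangle$ is symmetric difference. Note that $\delta$ satisfies the
triangle inequality.
\end{definition}

\begin{observation}\label{obs:basic}
Slack never decreases, and $s(v)\ge\Delta+1-|N(v)|\ge1$. Moreover,
$|\Psi(x)\setminus\Psi(y)|\le\delta(x,y)$ and $s(x)\le s(y)+\delta(x,y)$ for
all nodes $x,y$.
\end{observation}
\begin{proof}
Coloring a neighbor of $v$ lowers $d(v)$ by one and $|\Psi(v)|$ by at most one,
which gives the first sentence. A color of $\Psi(x)\setminus\Psi(y)$ lies in
$L(x)\setminus L(y)$ or belongs to a colored node of $N(y)\setminus N(x)$.
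Also, $d(y)-d(x)$ is at most the number of uncolored nodes of
$N(y)\setminus N(x)$. The first fact bounds $|\Psi(x)\setminus\Psi(y)|$, and
the two together bound $s(x)-s(y)$.
\end{proof}

\section{Degree Reduction with RandomColorTrial}\label{sec:rct}

In \rct on a set $A$ of uncolored nodes, each node of $A$ \emph{wakes up}
independently with probability $1/4$. An awake node picks a uniformly random
color of its palette and adopts it, unless a neighbor of smaller ID picked the
same color. Here and below, adopted colors are announced to all neighbors. The
following properties are standard (cf.\ \cite{Joh99,BEPS16}).

\begin{lemma}\label{lem:rct}
Consider one \rct on $A$.
\begin{enumerate}
\item[(a)] Each node of $A$ gets colored with probability at least $1/6$.
\item[(b)] If all nodes of $A$ have palettes of size at least $\ell$, then
w.h.p.\ every node with $k\ge\ell$ neighbors in $A$ sees at least $k/32$ of
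them get colored.
\end{enumerate}
\end{lemma}
\begin{proof}
A node $u$ has at most $|\Psi(u)|/4$ awake neighbors in expectation, and each
of them blocks at most one color of $\Psi(u)$. So $u\in A$ is colored with
probability at least $\frac14\cdot\frac34\ge\frac16$.

For (b), Lemma~\ref{lem:chernoff} shows that w.h.p.\ every $u\in A$ has at most
$|\Psi(u)|/2$ awake neighbors, and that at least $k/8$ of the $k$ neighbors in
question are awake. Fix such a set of awake nodes and reveal their picks in
order of increasing ID. Whether a node succeeds is decided when its pick is
revealed, and it succeeds with probability at least $1/2$ given all earlier
picks. Now apply Lemma~\ref{lem:chernoff}(b).
\end{proof}

\section{Step 1: Initial Slack Generation}\label{sec:slack}

In Steps 1--3 we have $\Delta\ge4\ell^2$. Let $K=\ell^5$.

\begin{lemma}[slack bounds distance]\label{lem:slack}
After Step 1, w.h.p.\ every node $v$ satisfies $|\Psi(v)|\ge\Delta/2$ and
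\begin{equation}\label{eq:slack}
\sum_{u\in N(v)}\delta(u,v)\le K\Delta\,s(v).
\end{equation}
\end{lemma}
\begin{proof}
W.h.p.\ at most $\Delta/2$ neighbors of $v$ wake up, which gives the first
claim. For $u\in N(v)$ let $a_u=|L(u)\setminus L(v)|=|L(v)\setminus L(u)|$. Let
$\alpha=\sum_{u\in N(v)}a_u$, and let $\beta$ be the number of non-adjacent
pairs in $N(v)$. We have
$|N(u)\mathbin{\triangle}N(v)|\le2|N(v)\setminus N(u)|+\Delta-|N(v)|$ and
$\sum_{u\in N(v)}|N(v)\setminus N(u)|=2\beta+|N(v)|$. With
Observation~\ref{obs:basic}, this gives
\begin{equation}\label{eq:count}
\sum_{u\in N(v)}\delta(u,v)\le2\alpha+4\beta+|N(v)|\bigl(2+\Delta-|N(v)|\bigr)
\le4(\alpha+\beta)+2\Delta\,s(v).
\end{equation}

For the analysis, we generate the trial in two stages. Define $q$ by
$(1-q)^{\Delta+1}=3/4$, so that $\frac14\le q(\Delta+1)\le\frac12$. First, each
node \emph{marks} each color of its list independently with probability $q$.
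Second, each node that marked something wakes up and picks one of its marked
colors uniformly at random. By symmetry, this is exactly the distribution of
\rct.

\emph{First stage.}
A \emph{witness} for a color $c$ is a set $W\subseteq N(v)$ that is either a
single node $u$ with $c\in L(u)\setminus L(v)$, or a non-adjacent pair $u,u'$
with $c\in L(u)\cap L(u')$. Summed over all colors, there are $\alpha$
witnesses of the first type. Since
$|L(u)\cap L(u')|\ge\Delta+1-a_u-a_{u'}$ and each node lies in at most $\Delta$
pairs, there are at least $(\Delta+1)(\beta-\alpha)$ of the second type.

Call $c$ \emph{good} if it has a witness $W_c$ such that, among the neighbors
of $v$ and of the nodes of $W_c$, exactly the nodes of $W_c$ mark $c$. A given
witness $W$ does this with probability at least
$q^{|W|}(1-q)^{3\Delta}\ge q^{|W|}/3$, and two witnesses for $c$ cannot both do
it. Hence the expected number $\mu$ of good colors satisfies
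\begin{equation}\label{eq:mu}
\mu\ge\frac q3\Bigl(\alpha+q(\Delta+1)(\beta-\alpha)\Bigr)
\ge\frac q{12}(\alpha+\beta)\ge\frac{\alpha+\beta}{96\Delta}.
\end{equation}
We claim that w.h.p.\ $s(v)\ge\mu/\ell^4$. Since $s(v)\ge1$, we may assume
$\mu\ge\ell^4$. Different colors are good independently, so by
Lemma~\ref{lem:chernoff}, w.h.p.\ at least $\mu/2$ colors are good and no node
marks more than $\ell$ colors. Fix such marks.

\emph{Second stage.}
Each node lies in $W_c$ for at most $\ell$ good colors $c$. We can therefore
greedily choose at least $\mu/(4\ell)$ good colors with pairwise disjoint sets
$W_c$. For each of them, independently, all nodes of $W_c$ pick $c$ with
probability at least $\ell^{-2}$. As $\mu/(4\ell^3)\ge\ell/4$, w.h.p.\ this
happens for at least $\mu/(8\ell^3)\ge\mu/\ell^4$ colors. For each such color,
the nodes of $W_c$ adopt $c$, because none of their neighbors marked it. This
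adds a unit of slack to $v$: either one neighbor takes a color outside $L(v)$,
or two neighbors take the same color. The claim follows.

By \eqref{eq:mu} and the claim, the right side of \eqref{eq:count} is at most
$(384\ell^4+2)\Delta\,s(v)\le K\Delta\,s(v)$.
\end{proof}

\section{Step 2: Following the Leaders}\label{sec:leader}

We fix an outcome of Step 1 that satisfies Lemma~\ref{lem:slack}. In this
section, palettes and slacks refer to that outcome. Order the nodes by
increasing slack, breaking ties by ID.

\begin{algorithm}[H]
\caption{\leadertrial}\label{alg:leader}
\begin{algorithmic}[1]
\STATE Each node, colored or not, becomes a \emph{leader} independently with
probability $\ell/\Delta$.
\STATE Each node \emph{follows} the first leader among its neighbors, if it has
one.
\STATE Each leader $w$ offers distinct colors of $\Psi(w)$ to its uncolored
followers, by a uniformly random injection.
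\STATE A node $u$ adopts its offer if it lies in $\Psi(u)$ and no neighbor was
offered the same color.
\end{algorithmic}
\end{algorithm}

The injection exists because $d(w)<|\Psi(w)|$. The procedure takes $O(1)$
rounds: leaders announce their slack, followers reply, and each offer is sent
to its recipient, who repeats it to its neighbors.

\begin{lemma}[agreement]\label{lem:agree}
Let $v$ be a node with $|N(v)|\ge\Delta/2$, and let $t=24K^2s(v)$. W.h.p.\
there is a leader $w$ with $\delta(w,v)\le t$ that is followed by all but at
most $5t\ell$ nodes of $N(v)$.
\end{lemma}
\begin{proof}
By \eqref{eq:slack} and Markov's inequality, at least $\Delta/4$ neighbors $u$
of $v$ have $\delta(u,v)\le4Ks(v)\le t$. By Observation~\ref{obs:basic}, they
have slack at most $5Ks(v)$. W.h.p.\ one of them is a leader. Let $w$ be the
first leader with $\delta(w,v)\le t$. Then $s(w)\le5Ks(v)$.

Write $m(x)=|N(x)\cap N(v)|$ and $X=\{x\in V: m(x)\le t\}$. We claim that every
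leader $x$ that precedes $w$ lies in $X$. Such an $x$ has $s(x)\le5Ks(v)$. The
triangle inequality and \eqref{eq:slack}, applied to both $x$ and $v$, give
\[
m(x)\cdot\delta(x,v)\le\sum_{u\in N(x)\cap N(v)}\bigl(\delta(u,x)+\delta(u,v)\bigr)
\le K\Delta\bigl(s(x)+s(v)\bigr)\le t\cdot\frac\Delta4 .
\]
Since $m(x)+\delta(x,v)\ge|N(v)|\ge\Delta/2$, one of the two factors on the
left is at least $\Delta/4$, and so the other is at most $t$. By the choice of
$w$ we have $\delta(x,v)>t$. Thus $m(x)\le t$, as claimed.

A node of $N(v)$ that does not follow $w$ either lies outside $N(w)$ or is
adjacent to a leader that precedes $w$. So there are at most $t+Y$ such nodes,
where $Y$ is the sum of $m(x)$ over the leaders $x\in X$. The set $X$ does not
depend on the choice of leaders, and by \eqref{eq:slack},
\[
\sum_{x\in X}m(x)\le\Delta t+\sum_{x\notin N(v)}m(x)
=\Delta t+\sum_{u\in N(v)}|N(u)\setminus N(v)|\le2\Delta t .
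\]
Hence $Y$ is a sum of independent variables in $[0,t]$ with $\E[Y]\le2t\ell$.
By Lemma~\ref{lem:chernoff}(a), w.h.p.\ $Y\le4t\ell$.
\end{proof}

\begin{lemma}[slack bounds degree]\label{lem:degree}
After Step 2, w.h.p.\ every node $v$ has at most $\ell^{12}s(v)$ uncolored
neighbors.
\end{lemma}
\begin{proof}
If $|N(v)|<\Delta/2$, then $s(v)>|N(v)|$ and we are done. Otherwise, fix a set
of leaders for which Lemma~\ref{lem:agree} holds, with $t$ and $w$ as given
there. Also fix the offers of all leaders other than $w$. Let $F$ be the set of
uncolored nodes of $N(v)$ that follow $w$.

The followers of $w$ receive distinct colors. So $u\in F$ stays uncolored only
if its offer lies in the set $B_u$ of those colors of $\Psi(w)$ that are
missing from $\Psi(u)$ or are offered to a neighbor of $u$ by another leader.
By Observation~\ref{obs:basic}, at most $\delta(u,w)\le\delta(u,v)+t$ colors
are missing. Among the neighbors of $u$ that do not follow $w$, at most
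$\delta(u,v)$ lie outside $N(v)$ and at most $5t\ell$ lie inside. Therefore, by
\eqref{eq:slack},
\[
\sum_{u\in F}|B_u|\le\sum_{u\in N(v)}\bigl(2\delta(u,v)+6t\ell\bigr)
\le7\Delta t\ell\le14t\ell\,|\Psi(w)| .
\]
The offers to $F$ form a uniformly random injection into $\Psi(w)$. By
Lemma~\ref{lem:injection}, w.h.p.\ fewer than $210t\ell$ nodes of $F$ stay
uncolored. In total, $v$ keeps at most
$215t\ell=O(\ell^{11})\,s(v)\le\ell^{12}s(v)$ uncolored neighbors.
\end{proof}

\section{Step 3: Coloring Nodes with Large Palettes}\label{sec:large}

To try many colors with one message, nodes draw them from a small public family
of sets. As in \cite{HN21}, the family exists by Newman's argument
\cite{New91}.

\begin{lemma}\label{lem:family}
For every integer $P\ge\ell$ there is a sequence $\mathcal R_P$ of $\poly n$
subsets of $[U]$ with the following property. For each $X\subseteq[U]$, a
uniformly random member $R$ of $\mathcal R_P$ satisfies w.h.p.:
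\[
\text{(i) if $|X|\le P$, then $|R\cap X|\le2\ell$;}\qquad
\text{(ii) if $|X|\ge P/2$, then $R\cap X\ne\emptyset$.}
\]
\end{lemma}
\begin{proof}
Let $\varepsilon=2e^{-\ell/3}$ and $J=\lceil3U/\varepsilon\rceil=\poly n$. Draw
$J$ sets, putting each color into each set independently with probability
$\ell/P$. For fixed $X$, each set violates (i) or (ii) with probability at most
$e^{-\ell/3}+e^{-\ell/2}\le\varepsilon$. By Lemma~\ref{lem:chernoff}(a), the
probability that at least $2\varepsilon J$ sets do so is at most
$e^{-\varepsilon J/3}<2^{-U}$. So some outcome works for all $2^U$ sets $X$.
\end{proof}

All nodes use the lexicographically first such sequence, which they find
without communication. Call a node \emph{active} while it is uncolored and its
palette has at least $4\ell^2$ colors. The set of active nodes only shrinks.

\begin{algorithm}[H]
\caption{\colorlarge}\label{alg:large}
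\begin{algorithmic}[1]
\STATE Repeat \rct on the currently active nodes
$\lceil32\ln(4\ell^{13})\rceil$ times.
\STATE Each active node $v$ sets $P_v=|\Psi(v)|$, draws a random member $R_v$
of $\mathcal R_{P_v}$, and sends $P_v$ and the index of $R_v$ to its neighbors.
\STATE Each active node $v$ forms $X_v$ by removing from $\Psi(v)$ the sets
$R_u$ of all active neighbors $u$ with $P_u\ge P_v$. It adopts a color of
$R_v\cap X_v$, if there is one.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:large}
Step 3 takes $O(\log\log n)$ rounds and keeps the coloring proper. Afterwards,
w.h.p.\ every uncolored node $v$ has $d(v)<4\ell^2$.
\end{lemma}
\begin{proof}
All messages have $O(\log n)$ bits, so the runtime is clear. If neighbors $u,v$
with $P_u\ge P_v$ both adopt colors in line 3, then the color of $u$ lies in
$R_u$ and that of $v$ does not.

By Lemma~\ref{lem:rct}(b), w.h.p.\ each trial in line 1 multiplies the number
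of active neighbors of a node by at most $31/32$, as long as that number is at
least $\ell$. By Lemma~\ref{lem:degree}, and since slack never decreases, a
node $v$ that is still active in line 2 has at most
$\max\{\ell,\,s(v)/(4\ell)\}\le P_v/(4\ell)$ active neighbors.

By Lemma~\ref{lem:family}(i) with $X=\Psi(v)$, w.h.p.\ each of these neighbors
$u$ with $P_u\ge P_v$ removes at most $2\ell$ colors. Thus $|X_v|\ge P_v/2$. As
$R_v$ is independent of $X_v$, part (ii) shows that $v$ is colored w.h.p. So
every node left uncolored is inactive, and has $d(v)<|\Psi(v)|<4\ell^2$.
\end{proof}

\begin{remark}
The theorem does not restrict local computation, but the search for
$\mathcal R_P$ can be avoided. Let $v$ draw $\ell$ subsets of $[U]$, each
containing the colors pairwise independently with probability $x/P_v$, where
$x\in[\frac14,\frac12]$. The least palette color in each set is a
\emph{candidate} of $v$. Its neighbors have at most $P_v/4$ candidates in
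total, so each set meets $\Psi(v)$ and misses their candidates with probability
at least $x-x^2/2-x/4\ge1/8$. If the $\ell$ seeds form a random walk on an
expander, they take $O(\log n)$ bits to send, and w.h.p.\ some set has this
property \cite{AKS87}. Each neighbor reports in $\ell$ bits which sets contain
one of its candidates, and $v$ adopts the candidate of an unreported set.
\end{remark}

\section{Coloring Small Degree Graphs}\label{sec:small}

It remains to describe \colorsmall.

\begin{theorem}\label{thm:small}
Let $H$ be a graph with at most $n$ nodes and maximum degree at most $D$, where
$2\le D\le\poly\log n$. Suppose that each node has a palette in $[U]$ that is
larger than its degree. Then $H$ can be colored from these palettes in
$O(\log^5\log n)$ rounds of \CONGEST, w.h.p.
\end{theorem}

We shatter the graph \cite{BEPS16}, decompose the pieces into clusters, and
color each cluster by parallel attempts \cite{Gha19}. In \cite{HKMT21}, each
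cluster must first agree on a hash function that shortens its colors. We skip
that step by letting each receiver choose its own hash function, as in
\cite{HNT22}. Reduction modulo a prime \cite{FKS84} suffices.

\paragraph{Shattering.}
Run \rct $r=O(\log D)$ times on all uncolored nodes, where
$(5/6)^r\le1/(2D^6)$. The proof below uses independence only within a single
trial, since it can fail across trials \cite{GHMN26}.

\begin{lemma}\label{lem:shatter}
Afterwards, w.h.p.\ every connected component of uncolored nodes has at most
$k=\ell(D^2+1)$ nodes.
\end{lemma}
\begin{proof}
In a larger component, start from any node and repeatedly add a node that is
exactly $3$ hops in $H$ from the set chosen so far. Since at most $D^2+1$ nodes
are within $2$ hops of a given node, we can continue until we have a set $S$ of
$\ell$ nodes. Such a set is traversed by a walk of fewer than $2\ell$ jumps of
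$3$ hops each, so there are at most $nD^{6\ell}$ possibilities for $S$.

Fix one. Given the past, the outcome of a trial at a node depends only on the
random bits of that node and its neighbors. These neighborhoods are disjoint
for the nodes of $S$. By Lemma~\ref{lem:rct}(a), each trial therefore leaves
all of $S$ uncolored with conditional probability at most $(5/6)^\ell$. The
union bound gives failure probability at most
$nD^{6\ell}(5/6)^{r\ell}\le n2^{-\ell}$.
\end{proof}

\paragraph{Network Decomposition.}
We apply the following result to all components in parallel.

\begin{theorem}[{Ghaffari, Grunau, and Rozho\v{n}
\cite[Theorem 1.2, formal version]{GGR21}}]\label{thm:nd}
Consider a graph with at most $k$ nodes and unique $b$-bit IDs, where
$b=\Omega(\log k)$. In $O(\log^5k+\log^4k\cdot\log^*b)$ rounds with $b$-bit
messages, one can deterministically partition the nodes into clusters, and the
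clusters into $O(\log k)$ classes, so that no edge joins two clusters of the
same class. Each cluster comes with a rooted tree of depth $O(\log^2k)$ in the
graph that contains it, and each node lies in $O(\log k)$ trees of each class.
\end{theorem}

Here $k=\poly\log n$ and $b=\Theta(\log n)$, so this takes $O(\log^5\log n)$
rounds.

\paragraph{Cluster Coloring.}
We process the classes one by one, and the clusters of a class in parallel.

\begin{lemma}\label{lem:cluster}
All clusters of one class can be colored in $O(\log^3\log n)$ rounds, w.h.p.
\end{lemma}
\begin{proof}
Each node $v$ of the class keeps only $d(v)+1$ colors of its current palette.
It announces the least prime $p_v$ modulo which these colors are distinct. The
product of their pairwise differences has at most $(D+1)^2\log_2U$ prime
factors, so $p_v\le\poly\log n$.

Each cluster now makes $\ell$ independent tentative \emph{attempts} in
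parallel. An attempt consists of $\lceil6\ln(2k)\rceil$ iterations of \rct,
with one change: a color sent to $v$ is reduced modulo $p_v$, and $v$ reads it
as the color of its own palette with that residue, if there is one. No true
conflict is missed. Each neighbor still blocks or removes at most one color, so
palettes remain larger than degrees and the proof of Lemma~\ref{lem:rct}(a)
applies. An attempt thus colors the whole cluster with probability at least
$1/2$, and w.h.p.\ some attempt does. One iteration of all attempts sends
$O(\ell\log\log n)$ bits per edge, so the attempts take $O(\log^2\log n)$
rounds.

Each node records in $\ell$ bits which attempts colored it. The cluster
computes the bitwise AND of these strings along its tree, and the root
announces a successful attempt, whose colors become permanent. The trees have
depth $O(\log^2k)$ and each edge serves $O(\log k)$ of them, so this takes
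$O(\log^3\log n)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Shattering takes $O(\log\log n)$ rounds, the decomposition takes
$O(\log^5\log n)$ rounds, and the $O(\log\log n)$ classes take
$O(\log^4\log n)$ rounds in total.
\end{proof}

\appendix
\section{Concentration Bounds}

\begin{lemma}[Chernoff bounds; see \cite{Doe20}]\label{lem:chernoff}
Let $Z=Z_1+\dots+Z_r$.
\begin{enumerate}
\item[(a)] If the $Z_i$ are independent with values in $[0,b]$ and
$\E[Z]\le\mu$, then $\Pr[Z\ge2\mu]\le e^{-\mu/(3b)}$.
\item[(b)] If the $Z_i$ are binary and
$\Pr[Z_i=1\mid Z_1,\dots,Z_{i-1}]\ge p_i$ for fixed numbers $p_i$ with
$\sum_ip_i\ge\mu$, then $\Pr[Z\le\mu/2]\le e^{-\mu/8}$.
\end{enumerate}
\end{lemma}

For random injections, a union bound suffices.

\begin{lemma}\label{lem:injection}
Let $\pi$ be a uniformly random injection from $F$ into a set $\Psi$ of size
$P$, and let the sets $B_u\subseteq\Psi$ satisfy $\sum_{u\in F}|B_u|\le\mu P$.
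For every positive integer $k\ge15\mu$, the probability that $\pi(u)\in B_u$
for at least $k$ elements $u$ is at most $2^{-k}$.
\end{lemma}
\begin{proof}
We may assume $k\le|F|\le P$. The $k$ largest factors of $P!$ have product at
least $(P!)^{k/P}\ge(P/e)^k$. So for a fixed set $S$ of $k$ elements, the
probability that $\pi(u)\in B_u$ for all $u\in S$ is at most
\[
\frac{\prod_{u\in S}|B_u|}{P(P-1)\cdots(P-k+1)}\le\prod_{u\in S}\frac{e|B_u|}{P}.
\]
The sum over all $S$ is at most $(e\mu)^k/k!\le(e^2\mu/k)^k\le2^{-k}$.
\end{proof}

\end{document}
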